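\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\mP}{\mathfrak P}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Exact adaptive rates for structural deconvolution under $\bL_p$-losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a density $f$ on $\bR^d$ from observations $Y=X+\varepsilon$, where the error is ordinary smooth or absent. For every $p\in(1,\infty]$ we find the exact order of the minimax $\bL_p$-risk on every anisotropic Nikolskii class of bounded densities on which consistent estimation is possible. One estimator attains this order on all classes, and adapts also to the independence structure of $f$. The logarithmic losses of earlier procedures in the tail and dense zones are thus avoidable. On the two boundaries between zones the minimax risk contains a new power of $\ln n$. It follows that a conjecture of Lepski and Willer is true off these boundaries and in general false on them. We also treat unbounded densities in most of the parameter range, close the gap left by Rebelles for $1<p<2$, and prove his two conjectures on structured classes.
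\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ vectors in $\bR^d$ with unknown density $f$. We observe
\[
Y_k=X_k+\varepsilon_k,\qquad k=1,\dots,n,
\]
where the errors are i.i.d., independent of the $X_k$, and have a known law $q$. We assume that $|\wh q(t)|$ is of order $\prod_j(1+t_j^2)^{-\lambda_j/2}$ with $\lambda_j\ge0$. Direct observations ($q=\delta_0$, $\lambda=0$) are allowed. The risk of an estimator is
\[
\cR_p[\wt f,f]=\big(\bE_f\|\wt f-f\|_p^p\big)^{1/p},\quad p<\infty,\qquad \cR_\infty[\wt f,f]=\bE_f\|\wt f-f\|_\infty ,
\]
and $\cR_p[\wt f,\Sigma]$ is its supremum over $f\in\Sigma$. Throughout, $p\in(1,\infty]$ is fixed, $1/p+1/p'=1$, and $\ell=\ln n$. For $p=1$ smoothness alone does not give consistency \cite{LW17}.

\paragraph{Minimax estimation.}
We consider Nikolskii classes in which $f$ has smoothness $\beta_j$ in direction $j$, measured in $\bL_{r_j}$, and $\|f\|_u$ is bounded. The main case is $u=\infty$. For a set $I$ of coordinates put
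\begin{gather*}
A=\sum_{j\in I}\frac{2\lambda_j+1}{\beta_j},\qquad B=\sum_{j\in I}\frac{2\lambda_j+1}{\beta_jr_j},\qquad \nu=\sum_{j\in I:\,r_j\ne p}\frac{2\lambda_j+1}{\beta_jr_j},\qquad\gamma=\frac1{2+A},\\
\alpha_1=\gamma(1+B),\qquad\alpha_2=\gamma B,\qquad \alpha_3=\frac{\sum_{j\in I}(\beta_jr_j)^{-1}-1}{\sum_{j\in I}\beta_j^{-1}},\qquad\alpha_*=\alpha_3\wedge\frac1u .
\end{gather*}
We write $A(I)$, $\alpha_1(I)$, etc.\ when the set has to be shown. Define
\begin{equation}\label{rate}
\varphi_n(I)=\begin{cases}
n^{-\frac{1-1/p}{1+A-B}},&1/p>\alpha_1\quad\text{(tail zone)},\\[1mm]
(\ell^{\nu}/n)^{\gamma},&1/p=\alpha_1,\\[1mm]
n^{-\gamma},&\alpha_2<1/p<\alpha_1\quad\text{(dense zone)},\\[1mm]
(\ell^{1+\nu}/n)^{\gamma},&1/p=\alpha_2,\\[1mm]
(\ell/n)^{\gamma\frac{1/p-\alpha_*}{\alpha_2-\alpha_*}},&1/p<\alpha_2\quad\text{(sparse zone)}.
\end{cases}
\end{equation}

Optimally adaptive deconvolution estimators were built by Comte and Lacour \cite{CL} for $\bL_2$-loss and by Lounici and Nickl \cite{LN} for the univariate sup-norm loss. Rebelles \cite{Reb} treated $r_j\equiv p$ for finite $p$, and general $r$ for $p=\infty$. Following Lepski \cite{L13}, he also adapted to a factorization of $f$ over a partition $\cP$ of the coordinates. Without such a structure his rates are optimal for $p\ge2$. For $p<2$ they miss the lower bound by a power of $n$, and for structured classes he conjectured optimality.

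For general $r$ and $p<\infty$, the tail zone was found by Juditsky and Lambert-Lacroix \cite{JL}. The best results known to us are those of Goldenshluger and Lepski \cite{GL14} for direct observations and of Lepski and Willer \cite{LW17,LW19} for deconvolution. For bounded densities the lower bound of \cite{LW17} is \eqref{rate} with $\nu$ replaced by $0$. The estimator of \cite{LW19} attains it when $1/p<\alpha_2$. Elsewhere it loses logarithmic factors: at least $n$ is replaced by $n/\ell$ when $1/p>\alpha_2$, and there is a factor $\ell^{1/p}$ when $1/p=\alpha_2$. Lepski and Willer state optimal adaptation for $1/p\ge\alpha_2$ as an open problem, and conjecture that their lower bound is sharp \cite[Part II, remarks on the bounded case]{LW19}. For direct observations the question is Problem IV of Lepski \cite{L15}, a paper which studies the white noise model on a cube.

We prove that, for bounded densities, $\max_{I\in\cP}\varphi_n(I)$ is the minimax rate in all five regimes, and that a single estimator attains it. Section \ref{sec:adapt} gives the consequences and says what remains open for unbounded densities.

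The method rests on the norms $\|g\|_{(s)}=\sup_{|E|=s}s^{-1}\int_E|g|$. For each $s$ we can work with a kernel estimator of constant bandwidth, and the $\bL_p$-norm is recovered by integrating over $s$. We therefore make the comparison of Goldenshluger and Lepski \cite{GL11} for all $s$ at once, and select a function which passes all these comparisons.

\paragraph{Organization of the paper.}
Section 2 contains the assumptions and the lower bound. The estimator is defined in Section 3. Section 4 states the oracle inequality and the adaptive results, which are proved in Section 5. Technical results are proved in the Appendix.

\section{Assumptions on $f$ and $q$}

\subsection{Structural assumption}

For nonempty $J\subseteq\{1,\dots,d\}$, let $f_J$ and $q_J$ be the marginals on $\bR^J$. Then $w_J=f_J\star q_J$ is the density of $Y_{1,J}$. Fix a nonempty set $\mP$ of partitions of $\{1,\dots,d\}$, for instance all of them. Let $\mP(f)$ be the set of $\cP\in\mP$ such that $f=\bigotimes_{I\in\cP}f_I$. Put
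\[
\cJ(\cP)=\{I\cap J\neq\emptyset:\ I\in\cP,\ J\in\cP',\ \cP'\in\mP\},\qquad f_{I|\cP'}=\bigotimes_{J\in\cP':\,I\cap J\ne\emptyset}f_{I\cap J}.
\]
If $\cP\in\mP(f)$, then $f_{J|\cP}=f_J$ for every $J$.

\subsection{Noise assumptions for upper bounds}

Fix an even real Schwartz function $\mathbf K$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $h\in(0,\infty)^J$ put
\[
V_h=\prod_{j\in J}h_j,\qquad K_h(x)=V_h^{-1}\prod_{j\in J}\mathbf K(x_j/h_j),\qquad\sigma_h=n^{-1/2}\prod_{j\in J}h_j^{-\lambda_j-1/2}.
\]

\medskip\noindent\textbf{Assumption (N1).} \emph{For some $c_q>0$ and all $t\in\bR^d$, $|\wh q(t)|\ge c_q\prod_j(1+t_j^2)^{-\lambda_j/2}$.}

\medskip\noindent
The marginals $q_J$ inherit this bound, so we can define $M_h$ by $\wh{M_h}=\wh{K_h}/\wh{q_J}$. The next assumption is used only on the boundary $1/p=\alpha_1$.

\medskip\noindent\textbf{Assumption (N2).} \emph{For all $J$ and $h\in(0,1]^J$, $\|M_h\|_1\le C_q\prod_{j\in J}h_j^{-\lambda_j}$.}

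\medskip\noindent
It is trivial for $q=\delta_0$. It also holds if all $\lambda_j>0$ and $|D^\iota(1/\wh q)(t)|\le C\prod_j(1+t_j^2)^{(\lambda_j-\iota_j)/2}$ for $\iota\in\{0,1\}^d$. Indeed, by the Cauchy--Schwarz inequality and Plancherel's identity, the dyadic piece of $M_h$ at frequencies $(2^{l_j})_j$ then has $\bL_1$-norm $O(\prod_j2^{l_j\lambda_j})$. Products of Laplace or gamma laws are examples.

\subsection{Smoothness assumption}

Let $\Delta^k_{t,j}$ be the $k$-th difference with step $t$ in the $j$-th variable, and fix integers $k_j>\beta_j$.

\begin{definition}
Let $\beta\in(0,\infty)^d$, $r\in[1,\infty]^d$, $\max_jr_j\le u\le\infty$ and $L>0$. The class $\cN_J(\beta,r,u,L)$ consists of the probability densities $g$ on $\bR^J$ with $\|g\|_u\le L$ and
\begin{equation}\label{diff}
\|\Delta_{t,j}^{k_j}g\|_{r_j}\le L|t|^{\beta_j},\qquad t\in\bR,\ j\in J.
\end{equation}
For $\cP\in\mP$, the class $\cN(\beta,r,u,L,\cP)$ consists of the densities $f$ such that $\cP\in\mP(f)$ and $f_J\in\cN_J(\beta,r,u,L)$ for all $J\in\cJ(\cP)$.
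\end{definition}

We always assume that $u>p$ if $p<\infty$. If $p=\infty$, we assume that $u=\infty$ and $\alpha_3(I)<0$ for all $I\in\cP$; the last condition is the known one for consistency in sup-norm \cite{GL14,LW17}.

If $\mP$ contains only the trivial partition and $u=\infty$, these are the classes of bounded densities of \cite{GL14,LW17}. The classes $N_{r,d}(\beta,L,\cP)$ of \cite{Reb} are defined through derivatives, and their marginals satisfy \eqref{diff} with another constant.

\subsection{Noise assumption for lower bounds}

\noindent\textbf{Assumption (N3).} \emph{For all $\iota\in\{0,1\}^d$, $D^\iota\wh q$ exists and $|D^\iota\wh q(t)|\le C_q\prod_j(1+t_j^2)^{-\lambda_j/2}$.}

\medskip\noindent
This follows from the assumption made for lower bounds in \cite{LW17,Reb}. It holds in the examples above.

\begin{theorem}\label{th:lower}
Assume (N3). Let $I\in\cP$ satisfy $1/p\ge\alpha_2(I)$ or $\alpha_*(I)\le0$; the latter is automatic when $u=\infty$. Then
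\[
\liminf_{n\to\infty}\ \varphi_n(I)^{-1}\inf_{\wt f}\cR_p\big[\wt f,\cN(\beta,r,u,L,\cP)\big]>0 .
\]
\end{theorem}

\section{Estimation procedure}

\subsection{A scale of norms}

For $s>0$ let $\|g\|_{(s)}=\sup_{|E|=s}s^{-1}\int_E|g|$, and let $\|g\|_{(0)}=\|g\|_\infty$. For a function $\phi\ge0$ of $s$ put
\[
\nn{\phi}=\Big(\int_0^\infty\phi(s)^p\,ds\Big)^{1/p}\quad\text{if }p<\infty,\qquad\nn{\phi}=\phi(0)\quad\text{if }p=\infty.
\]
The number $s\|g\|_{(s)}$ is the $K$-functional of the couple $(\bL_1,\bL_\infty)$. We use the following standard facts \cite[Chapters 2 and 3]{BS}. Each $\|\cdot\|_{(s)}$ is a translation invariant norm, so $\|K\star g\|_{(s)}\le\|K\|_1\|g\|_{(s)}$. It equals the supremum of $\int g\psi$ over $\|\psi\|_1\le1$, $\|\psi\|_\infty\le1/s$. For $a\in[1,\infty]$ and $v>0$,
\begin{equation}\label{norms}
\|g\|_{(s)}\le s^{-1/a}\|g\|_a,\qquad \|g\|_{(s)}\le v+\frac vs\int\Big(\frac{|g|}v-1\Big)_+ .
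\end{equation}
Finally, by Hardy's inequality,
\begin{equation}\label{hardy}
\|g\|_p\le\nn{\,\|g\|_{(\cdot)}}\le p'\|g\|_p .
\end{equation}

\subsection{Kernel-type estimators}

We take $n\ge4$ even, discarding one observation if necessary. Fix $J$ and let
\[
\cH=\big\{h\in\{1,2^{-1},2^{-2},\dots\}^J:\ V_h\ge e^{-\ell^2}\big\}.
\]
For $h\in\cH$ define
\[
\wt f_h=\frac1n\sum_{k=1}^nM_h(\cdot-Y_{k,J}),\qquad\xi_h=\wt f_h-K_h\star f_J,\qquad\zeta_h=\frac1n\sum_{k=1}^n(-1)^kM_h(\cdot-Y_{k,J}).
\]
The error $\xi_h$ is centred, and $\zeta_h$ is an observable substitute for it. Symmetrized processes are used in a similar way in \cite{LN}.

Tile $\bR^J$ by boxes with sides $h_j$. Let $\pi_h$ be the largest probability of a box under $w_J$, and let $\wt\pi_h$ be the largest empirical frequency of a box. Put
\[
Q_h=1+\frac{\pi_h}{V_h},\qquad\wt Q_h=1+\frac{\wt\pi_h}{V_h},\qquad t_h=V_h\vee\frac1n,\qquad\delta_h(s)=\frac{\sigma_h\,t_h^{1/(4p')}}{(s\vee V_h)^{1/2}}.
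\]
The empirical majorant and its deterministic counterpart are
\begin{align*}
\wt U_h(s)&=\min\Big\{4\|\zeta_h\|_{(s)}+\delta_h(s),\ c_0\sigma_h(\wt Q_h\ell)^{1/2}\Big\},\\
U_h(s)&=\min\Big\{\bE_f\|\xi_h\|_{(s)}+\delta_h(s),\ \sigma_h(Q_h\ell)^{1/2}\Big\}.
\end{align*}
In both minima the second entry is omitted when $nV_h<\ell$. Let $\varkappa_n=n^{-1/p'}+(\ell/n)^{1/2}$. Let $m=pd^2$ if $p<\infty$, and $m=d^2$ if $p=\infty$.

\begin{proposition}\label{pr:noise}
Assume (N1). There are constants $c_0,c_1$, depending only on $p,d,\lambda,c_q,\mathbf K$, such that
\[
\Xi_J=\nn{\,\mathbf 1_{s\le n}\max_{h\in\cH}\big\{(\|\xi_h\|_{(s)}-\wt U_h(s))_++(\wt U_h(s)-c_1U_h(s))_+\big\}}
\]
satisfies $(\bE_f\Xi_J^m)^{1/m}\le C\varkappa_n$. The constant $C$ depends in addition only on an upper bound for $\|f_J\|_p$.
\end{proposition}

We use this $c_0$ in $\wt U_h$. We also add a trivial bandwidth $\infty$, with $K_\infty=\wt f_\infty=\wt U_\infty=U_\infty=0$. Put $\cH(s)=\cH\cup\{\infty\}$ for $s\le n$, and $\cH(s)=\{\infty\}$ for $s>n$.

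\subsection{Selection rule}

Let $\mathbb X_J=\bL_p(\bR^J)$ if $p<\infty$, and $\mathbb X_J=C_0(\bR^J)$ if $p=\infty$. For $g\in\mathbb X_J$ define a complexity and a discrepancy:
\begin{align*}
\Phi_J(g)&=\nn{\,\min_{h\in\cH(s)}\big\{\|g-K_h\star g\|_{(s)}+\wt U_h(s)\big\}},\\
D_J(g)&=\nn{\,\max_{h\in\cH(s)}\big(\|K_h\star g-\wt f_h\|_{(s)}-\wt U_h(s)\big)_+}.
\end{align*}
Put $\Psi_J=\Phi_J+D_J$. By \eqref{hardy}, $\Phi_J$ and $D_J$ are finite, and Lipschitz in $\bL_p$ with a constant depending only on $p,d,\mathbf K$. Fix a dense sequence in $\mathbb X_J$, and let $\wt f_J$ be its first term with
\[
\Psi_J(\wt f_J)\le\inf\Psi_J+1/n .
\]
This choice is measurable. Define $\wt f_{I|\cP'}$ from the $\wt f_{I\cap J}$ in the same way as $f_{I|\cP'}$. Let $\wt\cP$ be the first minimizer over $\mP$ of
\[
\Gamma(\cP)=\max_{\cP'\in\mP}\Big\{\max_{I\in\cP}\Phi_I(\wt f_{I|\cP'})+\max_{J\in\cP'}D_J(\wt f_{J|\cP})\Big\}.
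\]
Our estimator is $\wt f=\bigotimes_{J\in\wt\cP}\wt f_J$. The comparison of partitions through their common refinement is due to Lepski \cite{L13}. We make no claim about computational efficiency.

\section{Main results}

\subsection{Oracle inequality}

Define the deterministic quantities
\[
\rho_J(g,s)=\min_{h\in\cH(s)}\big\{\|g-K_h\star g\|_{(s)}+U_h(s)\big\},\qquad\ol\Phi_J(g)=\nn{\rho_J(g,\cdot)}.
\]
The oracle may choose a different bandwidth for each $s$.

\begin{theorem}\label{th:oracle}
Assume (N1). Let $\cP\in\mP(f)$, and suppose that $f_J\in\mathbb X_J$ and $\|f_J\|_p\le F$ for all $J\in\cJ(\cP)$. Then
\[
\cR_p[\wt f,f]\le C\Big\{\max_{J\in\cJ(\cP)}\ol\Phi_J(f_J)+\max_{I\in\cP,\ \cP'\in\mP}\ol\Phi_I(f_{I|\cP'})+\varkappa_n\Big\},
\]
where $C$ depends only on $F,p,d,\lambda,c_q,\mathbf K$.
\end{theorem}

\subsection{Adaptive minimax estimation}\label{sec:adapt}

\begin{theorem}\label{th:upper}
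Assume (N1), and also (N2) if $1/p=\alpha_1(I)$ for some $I\in\cP$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $u=\infty$;
\item[(b)] $1/p>\alpha_1(I)$ for all $I\in\cP$;
\item[(c)] $q_J$ has a bounded density for all $J\in\cJ(\cP)$, and $\min_j\lambda_j\ge1/u$.
\end{itemize}
Then
\[
\limsup_{n\to\infty}\ \Big[\max_{I\in\cP}\varphi_n(I)\Big]^{-1}\cR_p\big[\wt f,\cN(\beta,r,u,L,\cP)\big]<\infty .
\]
\end{theorem}

A bounded density is square integrable. So under (N1) the first part of (c) forces $\lambda_j>1/2$, and the second part is automatic for $u\ge2$. Theorems \ref{th:lower} and \ref{th:upper} give our main conclusion.

\begin{corollary}\label{cor:main}
Under (N1)--(N3), the minimax risk on $\cN(\beta,r,\infty,L,\cP)$ is of order $\max_{I\in\cP}\varphi_n(I)$ for all $\beta,r,L,\cP$. The estimator $\wt f$ depends on none of these parameters and attains this order.
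\end{corollary}

Thus optimally adaptive estimators exist on the whole scale of classes of bounded densities, with or without noise. The lower bound of \cite{LW17} for these classes is sharp, except when $1/p\in\{\alpha_1,\alpha_2\}$ and $\nu>0$. In those cases it is too small by the factor $\ell^{\nu\gamma}$. For example, take $d=1$, $q=\delta_0$, $r\ne2$ and $p=(2\beta+1)/(\beta+1/r)$. The minimax rate is then
\[
n^{-\beta/(2\beta+1)}(\ln n)^{1/(r(2\beta+1))}.
\]

We now return to the classes of \cite{Reb}, which for finite $p$ contain unbounded densities.

\begin{corollary}\label{cor:reb}
Assume (N1).
\begin{itemize}
\item[(i)] Let $p<\infty$. If $p>2$, assume that $q_J$ has a bounded density for $J\in\cJ(\cP)$. Then on $N_{p,d}(\beta,L,\cP)$ the estimator $\wt f$ attains the rate $\max_{I\in\cP}n^{-1/((p'\vee2)+A(I))}$.
\item[(ii)] Let $p=\infty$ and $\alpha_3(I)<0$ for $I\in\cP$. Then on $N_{r,d}(\beta,L,\cP)$ it attains the rate $\max_{I\in\cP}\varphi_n(I)$.
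\end{itemize}
Under (N3) these rates are minimax, provided that the class is nonempty.
\end{corollary}

For $p\ge2$ these are the rates of \cite{Reb}. They now require no condition on the derivatives of $1/\wh q$ and no upper bound on $\beta$, and their optimality proves both conjectures made there. For $p<2$, the stochastic bound of \cite{Reb} leads to the exponent $1/(p'+\sum_j(p'\lambda_j+1)/\beta_j)$, which is smaller than ours. (The arXiv version prints $2$ in place of the first $p'$. By Corollary \ref{cor:reb} that exponent cannot hold when $\sum_j\lambda_j/\beta_j<1$.)

Two questions on unbounded densities are not settled here. First, Theorem \ref{th:upper} does not cover $u<\infty$ outside the tail zone when (c) fails, for instance under direct observations. Second, in the sparse zone with $u<\infty$ and $\alpha_3>0$ we prove only the upper bound. The lower bound of \cite{LW17} for that region concerns a class in which $f$ may change sign.

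\section{Proofs of main results}

The constants in $\lesssim$ and $\asymp$ do not depend on $n$, on the density within its class, or on the variables $h,s,v,y$. Outside the proofs of Theorem \ref{th:oracle} and Proposition \ref{pr:noise}, $n$ is taken large enough.

\subsection{Quantities and technical lemmas}

Fix $I\in\cP$ and write $\varphi=\varphi_n(I)$. For $v,s>0$ define $h(v,s)\in(0,\infty)^I$ by
\[
h_j^{\beta_j}=vs^{1/r_j},\qquad j\in I.
\]
Define $h'(v,s)$ in the same way, except that $h_j^{\beta_j}=v(\ell s)^{1/p}$ when $r_j=p$. Then
\begin{equation}\label{vol}
V_{h(v,s)}=s\,(vs^{\alpha_3})^{\sum_{j\in I}1/\beta_j},\qquad n\sigma_{h(v,s)}^2=v^{-A}s^{-B},\qquad n\sigma^2_{h'(v,s)}=v^{-A}s^{-B}\ell^{\nu-B}.
\end{equation}
Substitution gives four identities:
\begin{align}
v=n^{-\gamma}s^{-\gamma(B+2/k)}&\ \Longrightarrow\ \sigma_{h(v,s)}=vs^{1/k};\label{ca}\\
v=(\ell/n)^\gamma s^{-\alpha_2}&\ \Longrightarrow\ \sigma_{h(v,s)}^2=v^2/\ell;\label{cb}\\
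1/p=\alpha_1,\quad v=\varphi(\ell s)^{-1/p}&\ \Longrightarrow\ \sigma_{h'(v,s)}^2=v^2\ell s;\label{cc}\\
1/p=\alpha_2>0,\quad v=\varphi(\ell s)^{-1/p}&\ \Longrightarrow\ \sigma_{h'(v,s)}^2=v^2/\ell.\label{cd}
\end{align}
In the last two cases $h_j'=\varphi^{1/\beta_j}$ whenever $r_j=p$, and this value does not depend on $s$.

Let $s_0=n^{1/(1+A-B)}\in[1,n]$. It solves $n^{-\gamma}s^{-\alpha_1}=1/s$, and $\varphi=s_0^{-1/p'}$ in the tail zone. When $\alpha_2>\alpha_*$, put
\[
s_*=(\ell/n)^{\gamma/(\alpha_2-\alpha_*)},\qquad v_*=s_*^{-\alpha_*}=(\ell/n)^\gamma s_*^{-\alpha_2}.
\]
Then $\varphi=v_*s_*^{1/p}$ in the sparse zone, and also whenever $p=\infty$. In all cases $\varphi\ge n^{-(\gamma\wedge1/p')}$, so $\varkappa_n\lesssim\varphi$.

We have $\alpha_2>\alpha_*$ as soon as all $\lambda_j\ge1/u$, in particular under (a) or (c). This is clear if $\alpha_2>1/u$. Otherwise $1/r_j\ge\alpha_2$ and $\lambda_j\ge\alpha_2$, so
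\[
(1+2\alpha_2)\sum_{j\in I}\frac{1/r_j-\alpha_2}{\beta_j}\le B-A\alpha_2=2\alpha_2 .
\]
The sum is therefore less than $1$, which means that $\alpha_3<\alpha_2$.

When a vector $h\in(0,1]^I$ is used on $\bR^J$, $J\subseteq I$, we restrict it to $J$ and round its coordinates up to powers of $2$. This does not increase $\sigma_h$ and does not decrease $V_h$.

\begin{lemma}\label{le:bias}
Let $J\subseteq I$, and let $g$ be a density on $\bR^J$ satisfying \eqref{diff}.
\begin{itemize}
\item[(i)] Let $b_j$ be the difference between $g$ and its convolution with $h_j^{-1}\mathbf K(\cdot/h_j)$ in the $j$-th variable. Then $\|b_j\|_{r_j}\lesssim h_j^{\beta_j}$ and $\|g-K_h\star g\|_{(s)}\lesssim\sum_{j\in J}\|b_j\|_{(s)}$.
\item[(ii)] Let $\alpha_3<1/u\le\min_j1/r_j$, $s\in(0,1]$ and $h=h(s^{-\alpha_3},s)$. Then $\|g-K_h\star g\|_u\lesssim s^{1/u-\alpha_3}$. In particular $\|g\|_u\lesssim1$, and $g\in C_0$ if $u=\infty$.
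\end{itemize}
\end{lemma}

The next lemma controls the distribution of the local variance. Put $\chi(t)=\min(t^{1/2},t^2)$.

\begin{lemma}\label{le:var}
Assume (N1) and (N2), and let $w$ be a density on $\bR^J$ satisfying \eqref{diff}. Let $y>0$, $\theta\in(0,1]$ and $h\in(0,1]^J$ satisfy $h_j^{\beta_j}\lesssim\theta y^{1-1/r_j}$ for $j\in J$. Then $a=M_h^2\star w/(n\sigma_h^2)$ satisfies
\[
\int\chi(a/y)\lesssim\int\chi(w/y)+\theta/y .
\]
\end{lemma}

We also use the following bounds, proved at the start of the Appendix:
\begin{gather}
\|M_h\|_2^2\lesssim n\sigma_h^2,\qquad\|M_h\|_\infty^2\lesssim n\sigma_h^2/V_h,\qquad\|\wh{M_h}\|^2_\infty\lesssim n\sigma_h^2V_h,\label{M}\\
\big(\bE_f\|\xi_h\|_k^k\big)^{1/k}\le C\sigma_h\big[(kQ_h)^{1/2}+k(nV_h)^{1/k-1/2}\big],\qquad k\ge2.\label{ros}
\end{gather}
Here $C$ does not depend on $k$ or $f$.

\subsection{Oracle inequality: proof of Theorem \ref{th:oracle}}

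\paragraph{1) One block.} We claim that for all $g,g'\in\mathbb X_J$,
\begin{equation}\label{key}
\|g-g'\|_p\lesssim\Psi_J(g)+\Psi_J(g').
\end{equation}
Fix $s$. Let $\mathsf b(g)$ and $\mathsf d(g)$ be the minimum and the maximum appearing in $\Phi_J(g)$ and $D_J(g)$. Let $h$ and $\eta$ attain $\mathsf b(g)$ and $\mathsf b(g')$, and let $T$ and $T'$ be the convolutions with $K_h$ and $K_\eta$. These operators commute, so
\[
g-g'=T(g-g')+(1-T)T'(g-g')+(1-T')(g-Tg)-(1-T)(g'-T'g').
\]
Inserting $\wt f_h$ gives $\|T(g-g')\|_{(s)}\le2\wt U_h(s)+\mathsf d(g)+\mathsf d(g')$, and likewise for $T'$. Hence
\[
\|g-g'\|_{(s)}\lesssim\mathsf b(g)+\mathsf b(g')+\mathsf d(g)+\mathsf d(g'),
\]
and \eqref{hardy} gives \eqref{key}.

By the definition of $\Xi_J$, we have $D_J(f_J)\le\Xi_J$ and $\Phi_J\lesssim\ol\Phi_J+\Xi_J$. Therefore
\begin{equation}\label{block}
\|\wt f_J-f_J\|_p\lesssim\Phi_J(f_J)+\Xi_J+1/n .
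\end{equation}

\paragraph{2) The true partition.} Let $\mathfrak r$ be the expression in braces in the theorem. The choice $h=\infty$ shows that $\mathfrak r\lesssim1$. Let $Z=\mathfrak r+\sum_J\Xi_J$, where $J$ runs over $\cJ(\cP)$ and over the blocks of all partitions in $\mP$. For each such $J$, $f_J$ is a product of marginals indexed by $\cJ(\cP)$. So $f_J\in\mathbb X_J$ and $\|f_J\|_p\lesssim1$, and Proposition \ref{pr:noise} gives $(\bE_fZ^m)^{1/m}\lesssim\mathfrak r$.

By \eqref{block}, $\|\wt f_J-f_J\|_p\lesssim Z$ for $J\in\cJ(\cP)$. The $\bL_p$-norm is multiplicative on tensor products. Telescoping gives, for $I\in\cP$, $\cP'\in\mP$ and $J\in\cP'$,
\begin{equation}\label{prod}
\|\wt f_{I|\cP'}-f_{I|\cP'}\|_p+\|\wt f_{J|\cP}-f_J\|_p\lesssim Z_1:=Z+Z^d .
\end{equation}
Since $\Phi_I$ and $D_J$ are Lipschitz, it follows that $\Gamma(\wt\cP)\le\Gamma(\cP)\lesssim Z_1$.

\paragraph{3) The selected partition.} Consider the terms of $\Gamma(\wt\cP)$ with $\cP'=\cP$. Together with \eqref{prod} they give
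\[
\Phi_J(f_J)\lesssim Z_1\quad(J\in\wt\cP),\qquad D_I(f_{I|\wt\cP})\lesssim Z_1\quad(I\in\cP).
\]
By the first bound and \eqref{block}, $\|\wt f_J-f_J\|_p\lesssim Z_1$ for $J\in\wt\cP$. We also have $\Phi_I(f_{I|\wt\cP})+\Psi_I(f_I)\lesssim Z$. So the second bound and \eqref{key} give $\|f_{I|\wt\cP}-f_I\|_p\lesssim Z_1$ for $I\in\cP$. Finally,
\[
\bigotimes_{J\in\wt\cP}f_J=\bigotimes_{J\in\wt\cP}f_{J|\cP}=\bigotimes_{I\in\cP}f_{I|\wt\cP}.
\]
Two more telescopings yield $\|\wt f-f\|_p\lesssim Z+Z^{d^2}$. It remains to take moments.\qed

\subsection{Adaptive upper bounds: proof of Theorem \ref{th:upper}}

Let $f\in\cN(\beta,r,u,L,\cP)$ and $I\in\cP$. The $\bL_a$-norms, $1\le a\le u$, of the marginals indexed by $\cJ(\cP)$ are at most $1\vee L$. Hence $f_{I|\cP'}\in\cN_I(\beta,r,u,L')$ with $L'=(1\vee L)^d$. When $p=\infty$, these marginals belong to $C_0$ by Lemma \ref{le:bias}(ii). By Theorem \ref{th:oracle} it is enough to prove that
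\[
\nn{\rho}\lesssim\varphi,\qquad\text{where }\rho=\rho_J(g,\cdot),\quad J\in\cJ(\cP),\quad J\subseteq I,\quad g\in\cN_J(\beta,r,u,L').
\]
We use two bounds repeatedly. The choice $h=\infty$ gives
\begin{equation}\label{triv}
\rho(s)\le1/s,\qquad\rho(s)\lesssim s^{-1/a}\quad(1\le a\le u).
\end{equation}
If $h=h(v,s)\in(0,1]^I$, then Lemma \ref{le:bias}(i) and \eqref{norms} give $\|g-K_h\star g\|_{(s)}\lesssim v$. The coordinates of all bandwidths chosen below are bounded from below by a power of $n$, so these bandwidths belong to $\cH$.

\paragraph{1) Large $s$, and the tail zone.} For any fixed $C_0>0$,
\begin{equation}\label{s1}
\rho(s)\lesssim v:=n^{-\gamma}s^{-\alpha_1},\qquad s\ge n^{-C_0}.
\end{equation}
If $s>n$, then $1/s\le v$ because $s\ge s_0$. If $vs^{1/r_j}>1$ for some $j\in I$, use \eqref{triv} with $a=r_j$. Otherwise take $h=h(v,s)$. By \eqref{M}, $\bE_f\|\xi_h\|_2\lesssim\sigma_h$. So $U_h(s)\lesssim\sigma_hs^{-1/2}\le v$ by \eqref{ca} with $k=2$. This proves \eqref{s1}.

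Suppose that $1/p>\alpha_1$. Use $\rho\le1/s$ on $[s_0,\infty)$, \eqref{s1} on $[n^{-C_0},s_0]$, and $\rho\lesssim s^{-1/u}$ on $(0,n^{-C_0})$. As $u>p$, for large $C_0$ we obtain $\int\rho^p\lesssim s_0^{1-p}=\varphi^p$.

From now on $1/p\le\alpha_1$. Then (a) or (c) holds, so $\|w_J\|_\infty\lesssim1$, $Q_h\lesssim1$ and $\lambda_j\ge1/u$. Moreover \eqref{s1} shows that
\begin{equation}\label{large}
\int_1^\infty\rho^p\lesssim n^{-\gamma p}\qquad\text{if }0<1/p<\alpha_1 .
\end{equation}

\paragraph{2) Small $s$, and the sparse zone.} We first note that, for $h\in(0,1]^I$,
\begin{equation}\label{cell}
\sigma_h^2=v^2/\ell,\quad V_h\le s,\quad vs^{1/u}\le1\quad\Longrightarrow\quad nV_h\ge\ell\ \text{ and }\ U_h\lesssim v .
\end{equation}
Indeed $v\le V_h^{-1/u}\le\prod_jh_j^{-\lambda_j}$, while $v^2=\ell(nV_h)^{-1}\prod_jh_j^{-2\lambda_j}$.

Let $s_*\le s\le1$ and $v=(\ell/n)^\gamma s^{-\alpha_2}$. Then $vs^{\alpha_*}\le1$, so $vs^{1/u}\le1$ and $vs^{\alpha_3}\le1$. Thus $h=h(v,s)\in(0,1]^I$, and $V_h\le s$ by \eqref{vol}. Now \eqref{cb} and \eqref{cell} give
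\begin{equation}\label{s2}
\rho(s)\lesssim(\ell/n)^\gamma s^{-\alpha_2},\qquad s_*\le s\le1 .
\end{equation}
Next,
\begin{equation}\label{s3}
\rho(s)\lesssim v_*(s_*/s)^{1/u},\qquad s\le s_* .
\end{equation}
If $\alpha_*=1/u$, this is \eqref{triv}. If $\alpha_*=\alpha_3<1/u$, take $h=h(v_*,s_*)$ and use Lemma \ref{le:bias}(ii) and \eqref{cell}.

For $p=\infty$ this argument applies at $s=0$ and gives $\rho(0)\lesssim v_*=\varphi$. Let now $p<\infty$. Since $u>p$, \eqref{s3} gives $\int_0^{s_*}\rho^p\lesssim v_*^ps_*$. If $1/p<\alpha_2$, then \eqref{s2} gives the same bound for $\int_{s_*}^1\rho^p$. With \eqref{large}, this settles the sparse zone.

\paragraph{3) The boundary $1/p=\alpha_2>0$.} Here $\nu>0$, since otherwise $B\le A/p$ and $\alpha_2<1/p$. Let $C_1$ be a large constant. By \eqref{large}, \eqref{s2} and \eqref{s3}, the values of $s$ outside $[s_*\ell^{C_1},1]$ contribute to $\int\rho^p$ at most a constant times $(\ell/n)^{\gamma p}\ln\ell\lesssim\varphi^p$.

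For $s\in[s_*\ell^{C_1},1]$ take $v=\varphi(\ell s)^{-1/p}$ and $h=h'(v,s)$. Since $\nu\le B$, we have $v\le(\ell/n)^\gamma s^{-\alpha_2}$. Therefore $vs^{\alpha_*}\le\ell^{-C_1(\alpha_2-\alpha_*)}$. For large $C_1$ this implies $vs^{1/u}\le1$, $h\in(0,1]^I$ and $V_h\le s$. By \eqref{cd}, \eqref{cell} and Lemma \ref{le:bias}(i),
\[
\rho(s)\lesssim\varphi(\ell s)^{-1/p}+\sum_{j\in J:\,r_j=p}\|b_j\|_{(s)} .
\]
The $p$-th power of the first term has integral $O(\varphi^p)$ over this range. The functions $b_j$ in the sum do not depend on $s$ and satisfy $\|b_j\|_p\lesssim\varphi$. So \eqref{hardy} completes this case.

\paragraph{4) The dense zone.} Let $\alpha_2<1/p\le\alpha_1$. We show that
\begin{equation}\label{small}
\int_0^1\rho^p\lesssim n^{-\gamma p}.
\end{equation}
For any $\vartheta>0$, \eqref{s2} and \eqref{s3} show that $\int_0^{n^{-\vartheta}}\rho^p=o(n^{-\gamma p})$.

Fix $k\ge2$ with $\gamma(B+2/k)<1/p$. For $n^{-\vartheta}\le s\le1$ take $v=n^{-\gamma}s^{-\gamma(B+2/k)}$ and $h=h(v,s)$. For small $\vartheta$ we have $v\le n^{-\gamma/2}$. Then all $h_j\le n^{-c}$, with $c>0$ independent of $\vartheta$. Decreasing $\vartheta$ if necessary, we get $\delta_h(s)\lesssim\sigma_h$. By \eqref{ca}, $\sigma_h\le1$, and hence $nV_h\ge1$. Thus \eqref{norms} and \eqref{ros} give $U_h(s)\lesssim\sigma_hs^{-1/k}\le v$. So $\rho(s)\lesssim v$, and \eqref{small} follows. With \eqref{large}, this settles the dense zone.

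\paragraph{5) The boundary $1/p=\alpha_1$.} By \eqref{small} and \eqref{triv}, it remains to bound $\int_1^n\rho^p$. For $y>0$ put $v=\varphi y^{1/p}$ and
\[
\mu(y)=\big|\{s\in[1,n]:\rho(s)>C_2v\}\big|,
\]
where $C_2$ is a large constant. Then $\int_1^n\rho^p=(C_2\varphi)^p\int_0^\infty\mu$, so we must show that $\int\mu\lesssim1$.

By \eqref{s1}, $\mu(y)=0$ for $y>1$. Let $y_0=\varphi^{p'}$. By \eqref{triv}, $\mu(y)\le1/v$, so $\int_0^{y_0}\mu\le p'$.

Now let $y_0\le y\le1$, and put
\[
\theta=v/y=(y_0/y)^{1/p'}\in[1/n,1],\qquad h=h'\big(v,(\ell y)^{-1}\big).
\]
Then $h_j^{\beta_j}\le\theta y^{1-1/r_j}\le\theta$, and $\sigma_h^2\le v^2/y$ by \eqref{cc}. In particular $t_h^{1/(2p')}\lesssim\theta^c$ for some $c\in(0,1]$. Define
\[
\Lambda(y)=\frac1{\ell y}+\frac{\theta^c}y+\int\chi(w_J/y)+\sum_{j\in J:\,r_j=p}\int\Big(\frac{|b_j|}v-1\Big)_+ .
\]
We claim that $\rho(s)\lesssim v$ whenever $\Lambda(y)\le s\le n$.

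For $r_j\ne p$ we have $\|b_j\|_{(s)}\lesssim v(\ell ys)^{-1/r_j}\le v$. For $r_j=p$, \eqref{norms} gives $\|b_j\|_{(s)}\le2v$. Also $\delta_h(s)\lesssim v(\theta^c/(ys))^{1/2}\le v$.

It remains to bound $\bE_f\|\xi_h\|_{(s)}$. Let $a=M_h^2\star w_J/(n\sigma_h^2)$. Pointwise,
\[
\bE_f\xi_h^2\le\sigma_h^2a,\qquad\bE_f\xi_h^4\lesssim\sigma_h^4a^2+n^{-3}M_h^4\star w_J .
\]
By \eqref{M}, the integral of the last term is $\lesssim\sigma_h^4/(nV_h)\le\sigma_h^6\le v^4\theta^2/y$. The density $w_J$ inherits \eqref{diff} from $f_J$. Using $(|t|-1)_+\le|t|\wedge t^4$ and Lemma \ref{le:var}, we get
\[
\bE_f\int\Big(\frac{|\xi_h|}v-1\Big)_+\lesssim\int\chi(a/y)+\frac{\theta^2}y\lesssim\Lambda(y).
\]
By \eqref{norms}, $\bE_f\|\xi_h\|_{(s)}\lesssim v$. This proves the claim, so $\mu\le\Lambda$ on $[y_0,1]$ if $C_2$ is large.

Each term of $\Lambda$ has a bounded integral over $[y_0,1]$. For the first two, use $\ln(1/y_0)\lesssim\ell$ and the formula for $\theta$. For the third, $\int_0^\infty\chi(t/y)\,dy=3t$ and $\int w_J=1$. For the last, $b_j$ does not depend on $y$, and the integral is at most $(p'-1)\|b_j\|_p^p/\varphi^p\lesssim1$.\qed

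\subsection{Lower bounds: proof of Theorem \ref{th:lower}}

We perturb a Cauchy background by bumps arranged in layers. Away from the boundaries one layer is enough, as in \cite{GL14,LW17}. On the boundaries we use about $\ell$ layers.

\paragraph{1) Layers.} Let $\vartheta>0$ be small. A layer $l$ has parameters $s_l,v_l,y_l$ and a bandwidth $h_l$, given in the following table.
\[
\begin{array}{l|l|l|l|l}
\text{case}&s_l&v_l&y_l&h_l\\\hline
\text{(T) }1/p>\alpha_1&s_0&1/s_0&1/s_0&h(v_l,s_l)\\
\text{(D) }\alpha_2<1/p<\alpha_1&1&n^{-\gamma}&1&h(v_l,s_l)\\
\text{(S) }1/p<\alpha_2\text{ or }p=\infty&s_*&v_*&1&h(v_l,s_l)\\
\text{(B1) }1/p=\alpha_1&2^{|I|l},\ 0\le l\le\vartheta\ell&\varphi(\ell s_l)^{-1/p}&1/(\ell s_l)&h'(v_l,s_l)\\
\text{(B2) }1/p=\alpha_2>0&2^{-l},\ \vartheta\ell\le l\le2\vartheta\ell&\varphi(\ell s_l)^{-1/p}&1&h'(v_l,s_l)
\end{array}
\]
In all cases
\[
v_l\le y_l,\qquad h_l\in(0,1]^I,\qquad V_{h_l}\le s_l,\qquad\textstyle\sum_lv_l^ps_l\asymp\varphi^p
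\]
(for $p=\infty$ the last relation reads $v_*=\varphi$). In case (S) this uses $\alpha_*\le0$ and \eqref{vol}. In cases (B1) and (B2) it holds for small $\vartheta$, and all coordinates of $h_l$ are then bounded by a negative power of $n$.

Let $R\ge4$ be a large constant and $R_l=R(s_l\vee1)^{1/|I|}$. Assign to layer $l$ the cube $(R_l,2R_l)^I$. In case (B2) these cubes coincide, so we cut the cube into equal slabs, one for each layer. The regions of different layers are then disjoint.

Pack the region of layer $l$ with cells of sides $h_{l,j}$. From these cells form $\lfloor s_l/V_{h_l}\rfloor$ disjoint groups of $G_l$ cells each. In cases (T), (D) and (B1) we take $G_l=2$. In cases (S) and (B2) we can take $G_l\gtrsim1/(\ell s_l)$, so that $\ln G_l\gtrsim\ell$. By \eqref{ca}--\eqref{cd},
\begin{equation}\label{info}
\frac{v_l^2}{\sigma_{h_l}^2y_l}\lesssim\ln G_l .
\end{equation}

\paragraph{2) Densities.} Let $\Theta_R$ be the Cauchy density with scale $R$. Let $f_0$ be the average over $l$ of $\prod_{j\in I}\Theta_{R_l}(x_j)\prod_{j\notin I}\Theta_R(x_j)$. For each $l$,
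\begin{equation}\label{back}
f_0(x)\gtrsim y_l\prod_{j\in I}(1+x_j^2/R_l^2)^{-1}\prod_{j\notin I}(1+x_j^2)^{-1}.
\end{equation}
The same bound holds for $f_0\star q$, because $q$ gives positive mass to a fixed cube.

Let $\psi\ne0$ be smooth and supported in $(0,1)$, with vanishing moments of all orders up to $\max_j\lambda_j+2$. To a cell of layer $l$ with lower corner $z$ attach the bump
\[
\psi_z(x)=\prod_{j\in I}\psi\Big(\frac{x_j-z_j}{h_{l,j}}\Big)\prod_{j\notin I}\Theta_R(x_j).
\]
A configuration $\omega$ selects one cell in each group. Let $g_l$ be $cv_l$ times the sum of the selected bumps of layer $l$, and put $f_\omega=f_0+\sum_lg_l$. For small $c$ we have $|f_\omega-f_0|\le f_0/2$. So $f_\omega$ is a density, and it factorizes over $\cP$.

We check that every marginal of $f_\omega$ satisfies the conditions of Definition 1. The $\bL_u$-norms and the smoothness constants of the marginals of $f_0$ are as small as we wish when $R$ is large. The perturbation integrates to zero in each variable of $I$, so it appears only in marginals containing all of $I$. The directions $j\notin I$ involve only $\Theta_R$. For $j\in I$, the bumps have disjoint supports, and hence
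\[
\|\Delta_{t,j}^{k_j}g_l\|_{r_j}\lesssim cv_ls_l^{1/r_j}\big(1\wedge|t|/h_{l,j}\big)^{k_j}.
\]
If there is one layer, or if $r_j\ne p$, then $v_ls_l^{1/r_j}=h_{l,j}^{\beta_j}$. In the latter case the $h_{l,j}$ form a geometric progression with ratio different from $1$. So the sum over $l$ is $\lesssim c|t|^{\beta_j}$.

If there are several layers and $r_j=p$, then $h_{l,j}=\varphi^{1/\beta_j}$ for all $l$. Disjointness of the supports gives
\[
\Big\|\sum_lg_l\Big\|_p\lesssim c\varphi,\qquad\Big\|D_j^{k_j}\sum_lg_l\Big\|_p\lesssim c\varphi^{1-k_j/\beta_j},
\]
and the same conclusion follows. Thus $f_\omega\in\cN(\beta,r,u,L,\cP)$ if we choose first $R$ large and then $c$ small.

\paragraph{3) Information.} Put $z_j=0$ for $j\notin I$. By Plancherel's identity, Leibniz's rule and (N3),
\[
\int(\psi_z\star q)^2\prod_{j=1}^d\big(1+(x_j-z_j)^2\big)\,dx\lesssim\prod_{j\in I}h_{l,j}^{1+2\lambda_j}\int\frac{|\wh\psi(t)|^2+|\wh\psi{}'(t)|^2}{|t|^{2\lambda_j}}\,dt\lesssim\frac1{n\sigma_{h_l}^2}.
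\]
Since $|z_j|\le2R_l$, we have $1+x_j^2/R_l^2\lesssim1+(x_j-z_j)^2$ for $j\in I$. Suppose that $\omega$ and $\omega'$ differ in one group only, which lies in layer $l$. By \eqref{back} and \eqref{info}, the Kullback--Leibler divergence between the laws of the samples is at most
\[
n\int\frac{((f_\omega-f_{\omega'})\star q)^2}{f_{\omega'}\star q}\lesssim\frac{c^2v_l^2}{\sigma_{h_l}^2y_l}\lesssim c^2\ln G_l .
\]

\paragraph{4) Conclusion.} Draw $\omega$ uniformly. Fix a group and condition on the choices in all other groups. For small $c$, any rule for identifying the selected cell errs with probability bounded away from zero. This follows from Pinsker's inequality if $G_l=2$, and from Fano's inequality if $G_l\ge3$.

Let $E$ be the set of $x$ such that $x_I$ lies in a cell of the group. Two different choices in the group are at distance $\gtrsim cv_lV_{h_l}^{1/p}$ in $\bL_p(E)$. So for any estimator the Bayes expectation of $\int_E|\wt f-f_\omega|^p$ is $\gtrsim v_l^pV_{h_l}$. The sets $E$ are disjoint. Summing over the groups bounds the $p$-th power of the risk from below by a constant times $\sum_lv_l^ps_l\asymp\varphi^p$. For $p=\infty$, one group already gives the lower bound $v_*=\varphi$.\qed

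\subsection{Proof of Corollary \ref{cor:reb}}

Let $r_j\equiv p<\infty$. Then $\alpha_3<1/p$. By Lemma \ref{le:bias}(ii), $N_{p,d}(\beta,L,\cP)\subseteq\cN(\beta,r,u,L',\cP)$ for some $u>p$ and $L'$. Since $B=A/p$, every block is in the tail zone if $p<2$ and in the dense zone if $p>2$. Theorem \ref{th:upper} applies, under (b) and (c) respectively.

For $p=2$ we can avoid (N2) by using $h=h(n^{-\gamma},1)$ for all $s\le n$. By \eqref{hardy}, the bias and $\bE_f\|\xi_h\|_{(s)}$ contribute $O(n^{-\gamma})$ to $\nn\rho$. The term $\delta_h$ contributes $O(\sigma_ht_h^{1/8}\ell^{1/2})=o(n^{-\gamma})$, and the range $s>n$ contributes at most $n^{-1/2}$. Theorem \ref{th:oracle} then gives the rate.

For $p=\infty$, use Lemma \ref{le:bias}(ii) with $u=\infty$, and then Theorem \ref{th:upper}(a).

For the lower bounds, use construction (T) if $p<2$, (D) if $2\le p<\infty$, and (S) if $p=\infty$. Construction (D) is valid for every $p$. Each of them has a single layer, and $\|D_j^kg_l\|_{r_j}\lesssim ch_{l,j}^{\beta_j-k}$ for $j\in I$ and every fixed $k\ge0$. So all marginals of $f_\omega$ also satisfy the conditions on derivatives that define the classes of \cite{Reb}.\qed

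\section{Appendix}

\subsection{Band-limited functions}

By (N1), $|\wh{M_h}|\lesssim\prod_jh_j^{-\lambda_j}$, and $\wh{M_h}$ is supported in $\Omega_h=\prod_j[-2/h_j,2/h_j]$. This gives \eqref{M}.

If $G$ has spectrum in $\Omega_h$, then $G=K_{h/2}\star G$. Young's inequality gives Nikolskii's inequality
\begin{equation}\label{nik}
\|G\|_b\le CV_h^{1/b-1/a}\|G\|_a,\qquad1\le a\le b\le\infty .
\end{equation}
Moreover $G^2\lesssim|K_{h/2}|\star G^2$. Since $\mathbf K$ decays rapidly, $|K_{h/2}|\star w_J\lesssim\pi_h/V_h$. Hence
\begin{equation}\label{pp}
\int G^2w_J\lesssim\frac{\pi_h}{V_h}\|G\|_2^2 .
\end{equation}
In particular $\bE_f\xi_h^2(x)\lesssim\sigma_h^2Q_h$ for all $x$. We also have $\int\bE_f\xi_h^2\lesssim\sigma_h^2$.

We use Rosenthal's inequality in the following form \cite{Pin}. For independent centred variables $Z_i$ and $k\ge2$, with an absolute constant $C$,
\[
\Big(\bE\Big|\sum Z_i\Big|^k\Big)^{1/k}\le C\Big[\Big(k\sum\bE Z_i^2\Big)^{1/2}+k\Big(\sum\bE|Z_i|^k\Big)^{1/k}\Big].
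\]
Apply it to $\xi_h(x)$, raise to the power $k$ and integrate in $x$. By \eqref{M}, $n^{1-k}\|M_h\|_k^k\le(C\sigma_h)^k(nV_h)^{1-k/2}$. This proves \eqref{ros}.

\subsection{Proof of Proposition \ref{pr:noise}}

It suffices to treat the two entries of the minima separately.

\paragraph{1) The first entry.} We use Talagrand's inequality in the following form, which is a consequence of \cite{KR}. Let $Z$ be the norm of a sum of independent centred elements of a separable normed space. Suppose that each summand has norm at most $b$, and that the functionals defining the norm, applied to the sum, have variance at most $\tau^2$. Then
\[
\bP\big\{|Z-\bE Z|>\tfrac14\bE Z+C(\tau\sqrt x+bx)\big\}\le2e^{-x},\qquad x>0 .
\]

Take $Z=\|\xi_h\|_{(s)}$ or $Z=\|\zeta_h\|_{(s)}$. By \eqref{M} and \eqref{norms}, $b\lesssim\sigma_h(s\vee V_h)^{-1/2}n^{-1/2}$. Let $\|\psi\|_1\le1$ and $\|\psi\|_\infty\le1/s$. The function $G(y)=\int\psi(x)M_h(x-y)\,dx$ has spectrum in $\Omega_h$, and
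\[
\|G\|_2^2\le\|M_h\|_2^2\wedge\big(\|\wh{M_h}\|_\infty^2/s\big)\lesssim n\sigma_h^2V_h/(s\vee V_h).
\]
By \eqref{pp}, $\tau^2\lesssim\pi_h\sigma_h^2/(s\vee V_h)$. By H\"older's inequality, $\pi_h\le\|f_J\|_pV_h^{1/p'}$. Therefore $\tau+b\lesssim\delta_h(s)t_h^{1/(4p')}$. Integrating the tail bound shows that $W=(|Z-\bE Z|-\bE Z/4-\delta_h(s)/5)_+$ satisfies
\begin{equation}\label{W}
(\bE W^m)^{1/m}\lesssim\delta_h(s)\exp\big(-ct_h^{-1/(4p')}\big).
\end{equation}
Write $W_\xi$ and $W_\zeta$ for the two versions of $W$.

The processes $\xi_h$ and $\zeta_h$ are the sum and the difference of the same two i.i.d.\ centred processes. By Jensen's inequality, their expected norms are within a factor $2$ of each other. It follows that
\[
\|\xi_h\|_{(s)}\le4\|\zeta_h\|_{(s)}+\delta_h(s)+W_\xi+4W_\zeta,\qquad4\|\zeta_h\|_{(s)}\le10\,\bE_f\|\xi_h\|_{(s)}+\delta_h(s)+4W_\zeta .
\]
Let $\ol\lambda=\max_j\lambda_j$. Since $s\vee V_h\ge V_h(s\vee1)$, we have $\nn{\mathbf 1_{s\le n}\delta_h}\lesssim V_h^{-\ol\lambda-1}\varkappa_n$. By \eqref{W} and Minkowski's integral inequality, the first entry contributes to $(\bE_f\Xi_J^m)^{1/m}$ at most a constant times
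\[
\varkappa_n\sum_{h\in\cH}V_h^{-\ol\lambda-1}\exp\big(-ct_h^{-1/(4p')}\big).
\]
The terms with $V_h\ge1/n$ belong to a convergent series. The others add up to $O(\exp(C\ell^2-cn^{1/(4p')}))$. So the sum is bounded.

\paragraph{2) The second entry.} Let $nV_h\ge\ell$ and fix $N>0$. In this step the constants do not depend on $f$. Apply \eqref{ros} and \eqref{nik} with $k=\lceil\ell\rceil$, and then Markov's inequality. With probability at least $1-n^{-N}$,
\[
\|\xi_h\|_\infty\le C_N\sigma_h(Q_h\ell)^{1/2}.
\]

If $\pi_h/V_h\ge8N$, Chernoff's bound for the most probable box gives $\bP_f(\wt\pi_h\le\pi_h/2)\le n^{-N}$. Otherwise $Q_h\le(1+8N)\wt Q_h$. In the other direction, summing the binomial bound over all boxes gives
\[
\bP_f(n\wt\pi_h\ge i)\le en\,(en\pi_h/i)^{i-1},\qquad i=1,2,\dots
\]
This is at most $n^{-N}$ for $i=\lceil C_NnV_hQ_h\rceil$ with $C_N$ large. Hence $\wt Q_h\asymp Q_h$ outside an event of probability $2n^{-N}$.

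So for suitable $c_0$ and $c_1$, both excesses associated with the second entry vanish outside an event of probability $3n^{-N}$. On that event they are $O(n^{\ol\lambda+2})$. Finally $\nn{\mathbf 1_{s\le n}}\le n$ and $|\cH|\lesssim\ell^{2d}$. The choice $N=m(\ol\lambda+5)$ completes the proof.\qed

\subsection{Proof of Lemma \ref{le:bias}}

(i) Let $k=k_j$, and let $G$ be a Schwartz function on $\bR$ with integral $1$ and spectrum in $[-1/k,1/k]$. Put $g^\circ=g-(-1)^k\int\Delta^k_{th_j,j}g\;G(t)\,dt$. By \eqref{diff}, $\|g-g^\circ\|_{r_j}\lesssim h_j^{\beta_j}$. In the $j$-th variable $g^\circ$ has spectrum in $[-1/h_j,1/h_j]$, so the kernel reproduces it. This gives the bound on $b_j$. The second assertion follows by telescoping over the coordinates.

(ii) Let $s_i=2^{-i}s$ and $h^{(i)}=h(s_i^{-\alpha_3},s_i)$. Its coordinates decrease to $0$, since $1/r_j>\alpha_3$. By \eqref{vol}, $V_{h^{(i)}}\ge s_i$, also after restriction and rounding. Telescope $(K_{h^{(i+1)}}-K_{h^{(i)}})\star g$ over the coordinates. The $j$-th term has spectrum in $\Omega_{h^{(i+1)}}$, and by (i) its $\bL_{r_j}$-norm is $\lesssim s_i^{1/r_j-\alpha_3}$. By \eqref{nik}, its $\bL_u$-norm is $\lesssim s_i^{1/u-\alpha_3}$. Now sum over $i$, and use that $K_{h^{(i)}}\star g\to g$ in $\bL_1$. The last assertions follow by taking $s=1$, since each $K_{h^{(i)}}\star g$ belongs to $\bL_1\cap C_0$.\qed

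\subsection{Proof of Lemma \ref{le:var}}

Let $e_j$ be the $j$-th basis vector. Expanding the difference operator and using $w\ge0$, we get
\[
\sqrt{w(x)}\lesssim\sum_{i=1}^{k_j}\sqrt{w(x+ite_j)}+|\Delta_{t,j}^{k_j}w(x)|^{1/2}.
\]
Average over $t\in[0,h_j]$, and apply the resulting inequality in each direction in turn. By Jensen's inequality,
\[
w\lesssim(T\sqrt w)^2+\sum_{j\in J}\varrho_j .
\]
Here $T$ averages over the translates by the box $\Pi=\prod_j[0,k_jh_j]$, and $\varrho_j$ is an average of translates of the functions $|\Delta^{k_j}_{t,j}w|$, $0\le t\le h_j$. Thus $\|\varrho_j\|_1\lesssim1$ and $\|\varrho_j\|_{r_j}\lesssim\theta y^{1-1/r_j}$.

Put $M^\sharp(x)=\sup_{z\in\Pi}|M_h(x+z)|$. From $M_h=K_{h/2}\star M_h$ and (N2) we obtain
\[
\|M^\sharp\|_1\lesssim\|M_h\|_1\lesssim(nV_h\sigma_h^2)^{1/2}.
\]
By Minkowski's integral inequality,
\[
\big[M_h^2\star(T\sqrt w)^2\big]^{1/2}\lesssim V_h^{-1/2}M^\sharp\star\sqrt w .
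\]
Consequently
\[
a\lesssim(H\star\sqrt w)^2+\sum_{j\in J}H'\star\varrho_j,
\]
where $H=M^\sharp/(nV_h\sigma_h^2)^{1/2}$ and $H'=M_h^2/(n\sigma_h^2)$ have bounded $\bL_1$-norms.

The function $\chi$ is increasing and $\chi(2t)\le4\chi(t)$, so the terms can be treated separately. The function $t\mapsto\chi(t^2)=t\wedge t^4$ is within a factor $4$ of the convex function equal to $t^4$ on $[0,1]$ and to $4t-3$ beyond. Jensen's inequality therefore gives
\[
\int\chi\big((H\star\sqrt w)^2/y\big)\lesssim\int\chi(w/y).
\]
For the other terms let $b=r_j\wedge2$, so that $\chi(t)\le t^b$. We have $\|\varrho_j\|_b^b\lesssim\theta y^{b-1}$. This is immediate if $r_j\le2$, and follows by interpolation between $\bL_1$ and $\bL_{r_j}$ if $r_j>2$. By Young's inequality, $\int\chi(H'\star\varrho_j/y)\lesssim\theta/y$.\qed

\end{document}
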